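\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{A Short Proof of Uniqueness and Nondegeneracy for Positive Reactions in Exterior-Star Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ji and Wu that the problem
\begin{equation*}
 -\Delta u=f(u)\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega
\end{equation*}
has exactly one positive bounded solution when $f$ is a positive reaction and
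$\Omega$ is a uniformly $C^{2,\gamma}$ domain whose complement is star-shaped.
One solution is compared directly with the dilations of another, by means of
Picone's inequality and the divergence of the harmonic series. No extremal
solutions, calibrations or energy minimizers are needed. The same inequality
shows that the solution is nondegenerate.
\end{abstract}

\section{Introduction}

This paper concerns the semilinear Dirichlet problem
\begin{equation}\label{eq-main}
 \begin{cases}
  -\Delta u=f(u)&\text{in}\ \ \Omega,\\
  u=0&\text{on}\ \ \partial\Omega
 \end{cases}
\end{equation}
on a nonempty connected open set $\Omega\subsetneq\R^d$. The domain is taken to
be uniformly $C^{2,\gamma}$, $0<\gamma\leq1$: in a neighborhood of fixed size of
each boundary point, and after a rigid motion, $\Omega$ is the region above a
graph whose $C^{2,\gamma}$ norm is bounded independently of the point
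\cite[Definition~A.1]{BG2025}. We use this only through the uniform exterior
ball condition that it implies. The function $f$ is a \emph{positive reaction},
which means that
\begin{equation}\label{eq-reaction}
 \begin{gathered}
 f\in C^{1,\gamma}([0,+\infty)),\qquad f(0)=f(1)=0,\qquad f'(1)<0<f'(0),\\
 f>0\ \ \text{on}\ \ (0,1),\qquad f<0\ \ \text{on}\ \ (1,+\infty).
 \end{gathered}
\end{equation}
Solutions are classical and lie in $C^2(\Omega)\cap C(\overline\Omega)$. We
consider those that are bounded and positive in $\Omega$, and prescribe nothing
else at infinity. They are the nontrivial equilibria of the population model
$\partial_tU=\Delta U+f(U)$ with an absorbing boundary.

On the whole space the only such equilibrium is the constant $1$
\cite{AW1978}. If $f(s)/s$ is strictly decreasing, there is at most one on a
smooth bounded domain \cite{BO1986}, and also on an unbounded domain that
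satisfies a spectral condition \cite{BG2025}. For $f(s)=s-s^2$, Rossi and Tough
\cite{RT2026} showed that uniqueness holds on all domains precisely when
$d\leq6$. For a general positive reaction the geometry of $\Omega$ matters in
every dimension. Uniqueness holds on globally Lipschitz epigraphs
\cite{BCN1997}, but it can fail on other epigraphs when $d\geq3$ \cite{Ji2026}.

The domain $\Omega$ is called \emph{exterior-star} if $K:=\R^d\setminus\Omega$
is star-shaped about some point $x_*\in K$, that is, if $K$ contains the segment
from $x_*$ to each of its points. Berestycki and Graham
\cite[Theorem~2.1]{BG2026} obtained uniqueness on such domains under two further
hypotheses: the set of star centers has nonempty interior, and $K$ agrees with a
convex set outside a ball. They asked whether both can be dropped
\cite[Open Question~1]{BG2026}. Ji and Wu \cite{JW2026} showed that they can.

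\begin{thm}[{\cite[Theorem~1.1]{JW2026}}]\label{thm-main}
Let $d\geq1$ and $0<\gamma\leq1$. If $f$ satisfies \eqref{eq-reaction} and the
nonempty connected open set $\Omega\subsetneq\R^d$ is uniformly $C^{2,\gamma}$
and exterior-star, then \eqref{eq-main} has one and only one positive bounded
solution.
\end{thm}

The proof in \cite{JW2026} constructs the smallest and largest solutions and
shows that they are radially increasing. It then proves that they minimize the
energy, by a calibration and an approximation based on Hardy's inequality, and
ends with a comparison theorem for minimizers. Our purpose is to give a proof
that needs none of these steps. As in \cite{JW2026}, we also find that
\begin{equation}\label{eq-radial}
 (x-x_*)\cdot\nabla u(x)>0\ \ \text{in}\ \ \Omega
\end{equation}
for every star center $x_*$.

The argument is as follows. Take $x_*=0$, let $u$ and $v$ be any two positive
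bounded solutions, and put $w_\kappa(x):=u(x)-v(\kappa x)$ for
$\kappa\geq\kappa_0>1$. One weighted estimate gives two facts. First,
$w_\kappa\leq0$ for large $\kappa$. Second, for small $\eta>0$, if
$w_\kappa(x)\geq\eta$ then $w_\kappa(y)>2\eta$ at some point $y$ within a fixed
distance of $x$. Since $v$ is Lipschitz, the spare $\eta$ allows us to increase
$\kappa$ by a constant times $1/\abs{y}$ and start again from $y$. The points so
obtained move outward at most linearly, so the increments of $\kappa$ dominate a
harmonic series. This contradicts the first fact. Hence $w_\kappa\leq0$ for all
$\kappa>1$, and $u\leq v$.

Several ingredients are borrowed. Comparison with dilations is the form of the
sliding method \cite{BN1991} used in \cite{BG2026}, where the convexity
hypothesis serves to handle contact points that escape to infinity. The use of
Picone's identity for uniqueness is familiar from \cite{BO1986}, and the
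exponential weight is Agmon's \cite{Agmon1982}. The observation that the gain
from a dilation outweighs cutoff errors appears, for energy minimizers, in
\cite[Proposition~2.5]{JW2026}. Our selection of points resembles the doubling
lemma of \cite{PQS2007}. What we add is the local doubling property of
$w_\kappa$ and its iteration with a growing dilation factor. Together they
remove the need for a contact point.

The same tools give the second theorem of Ji and Wu. A solution $u$ is
\emph{nondegenerate} if every bounded $h\in C^2(\Omega)\cap C(\overline\Omega)$
with
\begin{equation}\label{eq-linearized}
 -\Delta h=f'(u)h\ \ \text{in}\ \ \Omega,\qquad h=0\ \ \text{on}\ \ \partial\Omega
\end{equation}
vanishes identically.

\begin{thm}[{\cite[Theorem~1.2]{JW2026}}]\label{thm-nd}
The solution given by Theorem~\ref{thm-main} is nondegenerate.
\end{thm}

Here we keep the plan of \cite{JW2026}, which is to use $x\cdot\nabla u$ to
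derive a growth inequality for $\int_{\Omega\cap B_R}h^2$ and then to iterate
it. We obtain that inequality from two explicit comparison functions, without
boundary coordinates or Harnack's inequality.

Section~\ref{sec-comparison} contains the comparison with dilations and the
proof of Theorem~\ref{thm-main}. Section~\ref{sec-nd} treats \eqref{eq-radial}
and Theorem~\ref{thm-nd}. Only textbook facts about the Laplacian are quoted.

\section{Picone's inequality and comparison with dilations}
\label{sec-comparison}

From now on the hypotheses of Theorem~\ref{thm-main} are in force and $x_*=0$,
so that
\begin{equation}\label{eq-dilation}
 \kappa\Omega\subset\Omega\ \ \text{for all}\ \ \kappa\geq1.
\end{equation}
Solutions are extended by zero to $K$. We write $B_r(x)$ for an open ball,
$B_r:=B_r(0)$ and $t^+:=\max\{t,0\}$. By \eqref{eq-reaction},
\begin{equation}\label{eq-factor}
 f(s)=s(1-s)a(s)\ \ \text{on}\ \ [0,1],\qquad
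 a\in C([0,1]),\qquad 0<a_0\leq a\leq a_1
\end{equation}
for some constants $a_0$ and $a_1$.

The two lemmas below are standard, and we prove them for completeness.

\begin{lem}\label{lem-basic}
Problem \eqref{eq-main} has a positive bounded solution. Every such solution $u$
satisfies $0<u<1$ in $\Omega$ and is Lipschitz in $\R^d$.
\end{lem}

\begin{proof}
\emph{Range.} Let $S:=\sup u$, and let $x_\varepsilon$ maximize
$u-\varepsilon\abs{x}^2$. As $\varepsilon\to0^+$ we have
$u(x_\varepsilon)\to S>0$ and
$f(u(x_\varepsilon))=-\Delta u(x_\varepsilon)\geq-2d\varepsilon$. Thus
$f(S)\geq0$, so $S\leq1$. The strong maximum principle, applied to $1-u$, gives
$u<1$.

\emph{Lipschitz bound.} Put $\delta(x):=\dist(x,K)$. If $0\leq U\leq1$ solves
\eqref{eq-main} on an open set $D\subset\Omega$ in place of $\Omega$, then
\begin{equation}\label{eq-barrier}
 U\leq C\delta\ \ \text{in}\ \ D,\ \ \text{with $C$ independent of $U$ and $D$}.
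\end{equation}
Indeed, given $x\in D$, take a nearest point $y\in\partial\Omega$ and a ball
$B_\rho(z)\subset K$ with $\abs{y-z}=\rho$, where $\rho$ is the uniform exterior
radius. For large $C_0=C_0(d,\rho,f)$, the function
$b:=C_0(\rho^{-d}-\abs{\,\cdot-z}^{-d})$ satisfies $b\geq0$ in
$\overline\Omega$, $b\geq1$ outside $B_{2\rho}(z)$, and
$-\Delta b\geq\max_{[0,1]}f$ in $\Omega\cap B_{2\rho}(z)$. The maximum principle
in $D\cap B_{2\rho}(z)$ gives $U\leq b$ in $D$, and $b(x)\leq C\abs{x-y}$. This
proves \eqref{eq-barrier}. Now take $U=u$ and $r:=\min\{1,\delta(x)\}$ in the
interior estimate \cite[Theorem~3.9]{GT2001}
\begin{equation*}
 \abs{\nabla u(x)}\leq C_d\Bigl(r^{-1}\sup_{B_r(x)}u+r\sup_{B_r(x)}\abs{\Delta u}\Bigr).
\end{equation*}
It follows that $\nabla u$ is bounded in $\Omega$, so $u$ is Lipschitz in $\R^d$.

\emph{Existence.} By \eqref{eq-dilation}, $\Omega$ contains arbitrarily large
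balls. Fix a ball $B\Subset\Omega$ whose first Dirichlet eigenvalue is less than
$f'(0)$. A small multiple $\varphi$ of its positive eigenfunction, extended by
zero, is a weak subsolution lying below the supersolution $1$. Exhaust $\Omega$
by smooth bounded domains $D_n\supset\overline B$. The method of sub- and
supersolutions \cite[Section~9.3]{Evans2010} gives solutions $u_n$ of
\eqref{eq-main} on $D_n$ with $\varphi\leq u_n\leq1$. By interior estimates and
\eqref{eq-barrier}, a subsequence converges in $C^2_{\mathrm{loc}}(\Omega)$ to a
solution $u$ with $\varphi\leq u\leq\min\{1,C\delta\}$. It is positive by the
strong maximum principle.
\end{proof}

\begin{lem}[Picone's inequality]\label{lem-picone}
Let $w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy $w\leq0$ on
$\partial\Omega$, with $w$ and $\Delta w$ bounded. Let $V\in C^2(\Omega)$ be
positive, with $\Delta V/V$ bounded above. Then for every $\phi\in H^1(\R^d)$,
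\begin{equation}\label{eq-picone}
 \int_\Omega\phi^2w^+\Bigl(\Delta w-\frac{\Delta V}{V}\,w\Bigr)
 \leq\int_\Omega(w^+)^2\abs{\nabla\phi}^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $\phi\in C_c^\infty(\R^d)$ and $\varepsilon>0$, and set
$g:=(w-\varepsilon)^+$ and $X:=\nabla g-g\nabla V/V$. The field
$\phi^2gX=\phi^2(g\nabla w-g^2\nabla V/V)$ is Lipschitz with compact support in
$\Omega$, and almost everywhere
\begin{equation*}
 \diver(\phi^2gX)=\phi^2\Bigl(g\Delta w-\frac{\Delta V}{V}\,g^2\Bigr)
 +\abs{\phi X+g\nabla\phi}^2-g^2\abs{\nabla\phi}^2 .
\end{equation*}
Integrate and discard the term $\abs{\phi X+g\nabla\phi}^2$. The expression in
parentheses is bounded below uniformly in $\varepsilon$. Fatou's lemma therefore
allows us first to let $\varepsilon\to0^+$ and then to pass to any
$\phi\in H^1(\R^d)$ by density.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop-comparison}
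If $u$ and $v$ are positive bounded solutions of \eqref{eq-main}, then
$u(x)\leq v(\kappa x)$ for all $x\in\Omega$ and $\kappa>1$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant for both $u$ and $v$. For $\kappa>1$ put
$v_\kappa(x):=v(\kappa x)$ and $w_\kappa:=u-v_\kappa$. Then $w_\kappa\leq0$ on
$K$, and \eqref{eq-dilation} gives
\begin{equation*}
 0<v_\kappa<1,\qquad-\Delta v_\kappa=\kappa^2f(v_\kappa)\ \ \text{in}\ \ \Omega.
\end{equation*}
Suppose that $w_{\kappa_0}(x_0)>0$ for some $\kappa_0>1$ and $x_0\in\Omega$. Set
$c:=(\kappa_0^2-1)a_0/2$. Choose $0<\eta\leq w_{\kappa_0}(x_0)$ so small that
$\abs{a(s)-a(t)}\leq c$ whenever $\abs{s-t}\leq2\eta$, and choose
$\bar\kappa>\kappa_0$ with $\bar\kappa^2a_0-a_1\geq c$. For
$\kappa\geq\kappa_0$ define
\begin{equation*}
 E_\kappa:=\bigl\{x\in\Omega:\ w_\kappa(x)>0,\ \
 \kappa^2a(v_\kappa(x))-a(u(x))<c\bigr\}.
\end{equation*}
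Where $0<w_\kappa\leq2\eta$ we have
$\kappa^2a(v_\kappa)-a(u)\geq(\kappa^2-1)a_0-c\geq c$. By this and the choice of
$\bar\kappa$,
\begin{equation}\label{eq-bad-set}
 E_\kappa\subset\{w_\kappa>2\eta\},\qquad
 E_\kappa=\emptyset\ \ \text{if}\ \ \kappa\geq\bar\kappa.
\end{equation}

\emph{Step 1: a weighted estimate.} Let $\kappa\geq\kappa_0$. On
$\{w_\kappa>0\}$ we have $1-u<1-v_\kappa$, so \eqref{eq-factor} gives
\begin{align*}
 \Delta w_\kappa-\frac{\Delta v_\kappa}{v_\kappa}\,w_\kappa
 &=u\bigl[\kappa^2(1-v_\kappa)a(v_\kappa)-(1-u)a(u)\bigr]\\
 &\geq u(1-v_\kappa)\bigl[\kappa^2a(v_\kappa)-a(u)\bigr].
\end{align*}
Since $w_\kappa\leq u(1-v_\kappa)\leq1$, the last expression is at least
$cw_\kappa$ outside $E_\kappa$ and at least $-a_1$ in $E_\kappa$. Hence
\begin{equation*}
 w_\kappa^+\Bigl(\Delta w_\kappa-\frac{\Delta v_\kappa}{v_\kappa}\,w_\kappa\Bigr)
 \geq c\,(w_\kappa^+)^2-(c+a_1)\mathbf 1_{E_\kappa}\ \ \text{in}\ \ \Omega.
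\end{equation*}
Fix $x\in\R^d$ and apply Lemma~\ref{lem-picone} with $w=w_\kappa$, $V=v_\kappa$
and $\phi(y)=e^{-\sigma\abs{y-x}}$, where $\sigma:=\sqrt{c/2}$. Because
$\abs{\nabla\phi}^2=c\phi^2/2$, the right side of \eqref{eq-picone} can be
absorbed, and we get
\begin{equation}\label{eq-weighted}
 \int_{\R^d}w_\kappa^+(y)^2\,e^{-2\sigma\abs{y-x}}\,dy
 \leq\frac{2(c+a_1)}{c}\int_{E_\kappa}e^{-2\sigma\abs{y-x}}\,dy.
\end{equation}
In particular, by \eqref{eq-bad-set},
\begin{equation}\label{eq-large}
 w_\kappa\leq0\ \ \text{in}\ \ \R^d\ \ \text{for all}\ \ \kappa\geq\bar\kappa.
\end{equation}

\emph{Step 2: doubling.} We claim that there is $L>0$ such that, for all
$\kappa\geq\kappa_0$ and $x\in\R^d$,
\begin{equation}\label{eq-doubling}
 w_\kappa(x)\geq\eta\quad\Longrightarrow\quad
 w_\kappa(y)>2\eta\ \ \text{for some}\ \ y\in B_L(x).
\end{equation}
If $w_\kappa(x)\geq\eta$, then $\kappa<\bar\kappa$ by \eqref{eq-large}, so
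$w_\kappa$ is $2\bar\kappa\Lambda$-Lipschitz. Thus $w_\kappa\geq\eta/2$ in
$B_r(x)$ with $r:=\eta/(4\bar\kappa\Lambda)$, and the left side of
\eqref{eq-weighted} is at least $\eta^2e^{-2\sigma r}\abs{B_r}/4$. Choose $L$,
independently of $x$ and $\kappa$, so that
\begin{equation*}
 \frac{2(c+a_1)}{c}\int_{\abs{z}\geq L}e^{-2\sigma\abs{z}}\,dz
 <\frac{\eta^2}{4}\,e^{-2\sigma r}\abs{B_r}.
\end{equation*}
Then \eqref{eq-weighted} forces $E_\kappa$ to meet $B_L(x)$, and
\eqref{eq-doubling} follows from \eqref{eq-bad-set}.

\emph{Step 3: iteration.} Define
\begin{equation*}
 \kappa_n:=\kappa_{n-1}+\frac{\eta}{\Lambda(\abs{x_0}+nL)},\qquad n\geq1.
\end{equation*}
We find points $x_n$ with $\abs{x_n}\leq\abs{x_0}+nL$ and
$w_{\kappa_n}(x_n)\geq\eta$. The point $x_0$ has these properties. Given
$x_{n-1}$, \eqref{eq-doubling} provides $x_n\in B_L(x_{n-1})$ with
$w_{\kappa_{n-1}}(x_n)>2\eta$. Then $\abs{x_n}\leq\abs{x_0}+nL$ and
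\begin{equation*}
 w_{\kappa_n}(x_n)\geq w_{\kappa_{n-1}}(x_n)-\Lambda(\kappa_n-\kappa_{n-1})\abs{x_n}
 \geq\eta.
\end{equation*}
But $\kappa_n\to+\infty$, because the harmonic series diverges. This contradicts
\eqref{eq-large} and proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Lemma~\ref{lem-basic} provides a positive bounded solution. If $u$ and $v$ are
two such solutions, letting $\kappa\to1^+$ in Proposition~\ref{prop-comparison}
gives $u\leq v$. Exchanging their roles gives $u=v$.\qed

\section{Radial monotonicity and nondegeneracy}
\label{sec-nd}

Let $u$ be the solution of Theorem~\ref{thm-main}, and write
\begin{equation*}
 \cL:=-\Delta-f'(u),\qquad Z:=x\cdot\nabla u,\qquad M:=\max_{[0,1]}\abs{f'}.
\end{equation*}
Proposition~\ref{prop-comparison} with $v=u$ shows that $Z\geq0$. Interior
Schauder estimates give $u\in C^3(\Omega)$, and differentiating the equation
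yields $\cL Z=2f(u)>0$. At a zero of $Z$ in $\Omega$ we would have
$\cL Z=-\Delta Z\leq0$. Hence $Z>0$, which is \eqref{eq-radial}.

The following growth inequality is the one used in \cite[Section~3]{JW2026}.

\begin{lem}\label{lem-growth}
Let $h$ be a bounded solution of \eqref{eq-linearized}, and put
$m(R):=\int_{\Omega\cap B_R}h^2$. There is a constant $C$ such that
\begin{equation}\label{eq-growth}
 m(R)\leq\frac{C}{R}\,m(2R)\ \ \text{for all}\ \ R\geq1.
\end{equation}
\end{lem}

\begin{proof}
Since $f'(1)<0$, there are $A,c_1>0$ with $2A(1-s)a(s)-f'(s)\geq c_1$ on
$[0,1]$. Set
\begin{equation*}
 V_1:=u+AZ,\qquad V_2:=\sqrt u,\qquad W_i:=\cL V_i/V_i,\qquad p:=\abs{\nabla u}/u.
\end{equation*}
We have $\cL V_1=(2A+1)f(u)-f'(u)u\geq c_1u$ and $0<V_1\leq u(1+A\abs{x}p)$.
Together with a direct computation for $V_2$, this gives
\begin{equation*}
 W_1\geq\frac{c_1}{1+A\abs{x}p},\qquad
 W_2=\frac{f(u)}{2u}+\frac{p^2}{4}-f'(u)\geq\frac{p^2}{4}-M.
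\end{equation*}
In particular $\Delta V_i/V_i=-W_i-f'(u)\leq2M$. Applying
Lemma~\ref{lem-picone} to $w=h$ and to $w=-h$ and adding, we obtain
\begin{equation}\label{eq-two-weights}
 \int_\Omega W_i\,h^2\phi^2\leq\int_\Omega h^2\abs{\nabla\phi}^2,\qquad
 i=1,2,\quad\phi\in H^1(\R^d).
\end{equation}
Let $P:=2\sqrt{M+1}$ and $N:=(M+1)(1+2AP)/c_1$. For $R\geq1$,
\begin{equation*}
 NR\,W_1+W_2\geq1\ \ \text{in}\ \ \Omega\cap B_{2R}.
\end{equation*}
Indeed, where $p\geq P$ we have $W_2\geq1$ and $W_1>0$, and where $p<P$ we have
$NR\,W_1\geq M+1$ and $W_2\geq-M$. Taking $\phi=\min\{1,(2-\abs{x}/R)^+\}$ in
\eqref{eq-two-weights} therefore gives $m(R)\leq(NR+1)R^{-2}m(2R)$. This is
\eqref{eq-growth} with $C=N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nd}]
Let $h$ and $m$ be as in Lemma~\ref{lem-growth}. Using \eqref{eq-growth} $d+1$
times and then the boundedness of $h$, we find a constant $C'$ such that
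\begin{equation*}
 m(R)\leq(C/R)^{d+1}\,m(2^{d+1}R)\leq C'/R\ \ \text{for all}\ \ R\geq1.
\end{equation*}
Since $m$ is nonnegative and nondecreasing, it vanishes identically, and so
does $h$.
\end{proof}

\end{document}
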